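\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Th}{\Theta}
\newcommand{\loc}{{\rm loc}}
\newcommand{\en}{\mathfrak e}

\title{On the Two-Temperature Problem\\ for a Nonlinear Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation in $\R^3$ with a defocusing, energy-subcritical
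nonlinearity of arbitrary size supported in a ball. The initial datum is a random
function of infinite energy with a finite range of dependence, whose correlations
are homogeneous, and in general different, near $x_3=+\infty$ and $x_3=-\infty$.
It need not be small or Gaussian, or have any kind of density. We prove that the
distribution $\mu_t$ of the solution converges as $t\to\infty$. The limit is
invariant and mixing, and it depends on the initial measure only through the
Gaussian limit of the linear problem. For power nonlinearities it is not Gaussian.
The proof combines Stein's method with a coupling that uses incoming waves as
controls. The result extends to smoothed Gibbs measures with two temperatures.
\end{abstract}

\section{Introduction}

The subject of this paper is the approach to statistical equilibrium in a
reversible nonlinear Hamiltonian system with infinitely many degrees of freedom.
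Dudnikova, Komech and Spohn \cite{DKS} treated the linear wave equation in $\R^3$
with random initial data that look like two different homogeneous fields in two
half-spaces. They showed that the distribution of the solution converges to a
Gaussian measure, which carries energy from the hot side to the cold one. We prove
convergence when the waves interact in a bounded region, with no restriction on
the size of the interaction or of the data. The model case is
\begin{equation}\label{model}
\ddot u=\Delta u-\alpha(x)u^3,\quad x\in\R^3,\qquad
(u,\dot u)|_{t=0}=Y_0=(u_0,v_0),
\end{equation}
where $0\le\alpha\in C_0^\infty(\R^3)$ and $x\cdot\nabla\alpha\le0$.
There is no damping and no external noise. All the randomness is in $Y_0$, which
has zero mean and bounded moments. Its correlation functions
$Q_0^{ij}(x,y)=E\,Y_0^i(x)Y_0^j(y)$, $i,j=0,1$, have the form
\begin{equation}\label{two}
Q_0^{ij}(x,y)=q_\pm^{ij}(x-y)\quad\text{for}\quad \pm x_3>r_0,\ \pm y_3>r_0,
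\end{equation}
and its values at distances greater than $r_0$ are independent. Let $\mu_t$ be the
distribution of $Y(t)=(u(\cdot,t),\dot u(\cdot,t))$. Our main result is the weak
convergence
\begin{equation}\label{conv}
\mu_t\rightharpoondown\mu_\infty,\qquad t\to\infty.
\end{equation}
The flow is mixing with respect to $\mu_\infty$. This measure is not Gaussian, but
it is universal: it is determined by $\alpha$ and $q_\pm$. We also prove
(\ref{conv}) for the smoothed two-temperature Gibbs measures of \cite{DKS}, and
find the limiting energy current far from the region of interaction.

Let $w$ solve the linear equation with the datum $Y_0$. On the support of $\alpha$
the function $u$ satisfies a closed retarded equation driven by $w$, and $w$ is
almost Gaussian at late times. This does not identify the limit, because $u$ need
not forget the remote past of $w$. Indeed, the linearization of (\ref{model}) is a
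wave equation with the time-dependent potential $3\alpha u^2$, and wave equations
with nonnegative time-dependent potentials can have exponentially growing
solutions \cite{CPR}. We therefore prove (\ref{conv}) in three steps.
\medskip

\noindent{\bf I.} The distributions of $u(\cdot,t+\cdot)$, $t\ge0$, form a tight family.

\noindent{\bf II.} Each limit point is a \emph{causal solution}: it is driven by a
stationary Gaussian wave, and its past is independent of the future of that wave,
even jointly with the orthogonal complement of this future.

\noindent{\bf III.} All causal solutions have the same distribution.
\medskip

Step {\bf I} uses the dilation identity and the Huygens principle, as in
\cite{Mor,Str}. Step {\bf II} uses Stein's method in the form given in \cite{Bol}.
Step {\bf III} is the main one. Causality allows us to perturb the future of the
Gaussian wave at a small cost in probability, and we use such perturbations to
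bring two solutions together. However, the available perturbations contain the
covariance as a convolution factor, and every complex zero of its Laplace
transform is a possible obstruction. For example, if $g_j$ are independent normal
variables, the equation $u_{j+1}=2u_j+w_j \pmod 1$ with $w_j=g_{j+1}-2g_j$ has two
stationary solutions that do not anticipate the $g_j$: in one $u_j=g_j$, and in
the other $u_j-g_j$ is uniformly distributed. We show that nothing of this kind
happens for (\ref{model}). An obstruction would produce a finite-dimensional
quantity that evolves by a fixed linear law. But during a rare lull of the incoming
wave the scatterer is almost transparent, and this forces the quantity to be almost
zero.
\medskip

\noindent{\bf Remark.} The finite range of dependence is a stronger requirement
than the mixing condition of \cite{DKS}. We use it to obtain exact causality in
step {\bf II}. We do not treat nonlinearities that fill the whole space, and we give
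no rate in (\ref{conv}).
\medskip

Section 2 contains the precise statements, and Section 3 the application to Gibbs
measures. Steps {\bf I} and {\bf II} are carried out in Sections 4 and 5, and step
{\bf III} in Sections 6 and 7. The theorems are deduced in Section 8. Appendix A
concerns mean-periodic functions, and Appendix B the Gibbs measures.

The linear theory was developed in \cite{DKRS,DKS} and extended to the
Klein--Gordon equation and to harmonic crystals in \cite{DK,DKM}. For nonlinear
systems coupled to wave fields, return to equilibrium \cite{JP} and convergence to
a two-temperature state \cite{EPR} were proved for finitely many anharmonic degrees
of freedom and Gaussian thermal reservoirs. A one-dimensional nonlinear wave
equation between such reservoirs was considered in \cite{RT}. For the integrable
Toda lattice with inhomogeneous random data, a hydrodynamic limit was obtained
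recently in \cite{AN}. The idea of deducing mixing from the controllability of a
linearized equation belongs to the theory of randomly forced dissipative equations
\cite{HM,KNS}; see \cite{LW} for damped nonlinear waves and \cite{KS} for stationary
noises. Section 7 follows that idea. The noise in those papers has a prescribed
nondegenerate distribution, whereas here it arises only in the limit. We know of no
earlier proof of (\ref{conv}) for a three-dimensional Hamiltonian nonlinear wave
equation with large data of infinite energy.

\section{Main results}

\subsection{Notations}

We consider the Cauchy problem
\begin{equation}\label{nlw}
\ddot u=\Delta u-f(x,u),\quad x\in\R^3,\qquad (u,\dot u)|_{t=0}=Y_0,
\end{equation}
where $f=\partial_uF$ and $F$ satisfies the following conditions.
\medskip

\noindent{\bf E1} $F\in C^2(\R^3\times\R)$ vanishes for $|x|\ge1$, $F(x,0)=f(x,0)=0$,
and for some $3\le p<5$
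$$|\partial_uf|\le C(|u|+|u|^{p-1}),\qquad |\nabla_xF|\le C(1+|u|^{p+1}).$$
{\bf E2} (Non-trapping) $F\ge0$ and $uf\ge4F+x\cdot\nabla_xF$.
\medskip

\noindent The radius $1$ is a matter of scaling. The main example is
\begin{equation}\label{power}
f=\alpha(x)|u|^{p-1}u,\qquad 0\le\alpha\in C_0^\infty(B),\quad
x\cdot\nabla\alpha\le(p-3)\alpha,
\end{equation}
where $B$ is the unit ball.

As in \cite{DKS}, the phase space is $\cH=H^1_\loc(\R^3)\oplus L^2_\loc(\R^3)$ with
the seminorms $\|(u,v)\|_R^2=\int_{|x|<R}(u^2+|\nabla u|^2+v^2)\,dx$. It is compactly
embedded in $\cH^{-\ve}=H^{1-\ve}_\loc\oplus H^{-\ve}_\loc$ for $\ve>0$. For an
interval $I$ put $X(I)=L^p(I;L^{2p}(B))$, and let $X_\loc$ consist of the functions
on $B\times\R$ that belong to $X(I)$ for all bounded $I$. Problem (\ref{nlw}) defines
a continuous flow $U(t)$ on $\cH$, with $u\in X_\loc$. This is a standard
consequence of the Strichartz estimate (\ref{strich}), energy conservation and the
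finite speed of propagation; see \cite{Sog}.

We write $f(u)$ for $f(x,u(x,t))$, and denote the retarded and advanced potentials by
$$G^\pm g(x,t)=\int_B\frac{g(y,t\mp|x-y|)}{4\pi|x-y|}\,dy .$$
For $x\in B$ they involve only the times in $[t-2,t]$ and $[t,t+2]$, respectively.
Extend the solution of (\ref{nlw}) by zero to $t<0$. Then for $t\ge0$
\begin{equation}\label{ret}
u=w-G^+f(u),
\end{equation}
where $w$ solves the free wave equation with the datum $Y_0$. For any free solution
$w$ we write $W(t)=(w(\cdot,t),\dot w(\cdot,t))$.

\subsection{Random initial data and incoming radiation}

Let $\mu_0$ be the distribution of $Y_0$, and $\mu_t$ that of $U(t)Y_0$. We assume:
\medskip

\noindent{\bf S0} $EY_0(x)=0$.

\noindent{\bf S1} The correlation functions satisfy (\ref{two}), with
$q_+\not\equiv0$ and $q_-\not\equiv0$.

\noindent{\bf S2} $Y_0\in C^2\oplus C^1$ almost surely, and
$\sup_xE|\partial^\beta Y_0^i(x)|^4<\infty$ for $|\beta|\le2-i$.

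\noindent{\bf S3} The restrictions of $Y_0$ to any two sets at distance greater than
$r_0$ are independent.
\medskip

For $\om\in S^2$ let $q_\om(s)=\int_{z\cdot\om=s}q(z)\,d^2z$ be the Radon transform of
a function $q$. Put
\begin{equation}\label{com}
c_\om=\frac1{16\pi^2}\Big[(q^{11}_\pm)_\om+\partial_s(q^{01}_\pm-q^{10}_\pm)_\om
-\partial_s^2(q^{00}_\pm)_\om\Big],\qquad \pm\om_3>0 .
\end{equation}
This function of $s$ is even, of class $C^2$ and supported in $[-r_0,r_0]$. It is
continuous in $\om$ on each closed hemisphere. We will see that $c_\om\not\equiv0$ for
almost all $\om$, and that the form
$$\cC(a,b)=\int_{S^2}\int_\R a\,(c_\om*b)\,ds\,d\om,\qquad
a,b\in\cA:=C_0^\infty(\R\times S^2),$$
is nonnegative. Convolutions of this kind are always taken in $s$. For a function
$\ell(x,t)$ put
$$\ell^\sharp(s,\om)=\int\ell(x,s-x\cdot\om)\,dx .$$
Let $\xi$ be a centered Gaussian random distribution on $\R\times S^2$ with covariance
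$\cC$. We call it the incoming radiation. The formula
\begin{equation}\label{wxi}
\langle w,\ell\rangle=\xi(\ell^\sharp),\qquad \ell\in C_0^\infty(\R^4),
\end{equation}
defines a Gaussian free solution $w$, homogeneous in space and time, with the
correlation function $\int c_\om(t+x\cdot\om)\,d\om$. In particular $W(t)\in\cH$ almost
surely. The distribution of $W(0)$ is the limit measure of the linear problem found
in \cite{DKS}.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let {\bf E1}, {\bf E2} and {\bf S0}--{\bf S3} hold. Then:

i) $\mu_t$ converges weakly in $\cH^{-\ve}$, for every $\ve>0$, to a probability
measure $\mu_\infty$ on $\cH$ which is invariant under $U(t)$;

ii) $\mu_\infty$ depends on $\mu_0$ only through the functions $c_\om$;

iii) the flow $U(t)$ is mixing with respect to $\mu_\infty$;

iv) in the case (\ref{power}) with $\alpha\not\equiv0$, the measure $\mu_\infty$ is not
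Gaussian.
\end{theorem}

The limit is characterized by the following notion. Put $r_1=r_0+3$.

\begin{definition}\label{causal}
A \emph{causal solution} is a pair $(\xi,u)$ of a random distribution on
$\R\times S^2$ and a random element of $X_\loc$ with three properties.

a) Let $\sigma\in\R$, let $a,b\in\cA$ with $a$ supported in $\{s>\sigma+r_1\}$, and let
$\Phi$ be a bounded measurable function of $u|_{t\le\sigma}$. Then
\begin{equation}\label{C}
E\big[e^{i\xi(a+b)}\Phi\big]=e^{-\cC(a,b)-\cC(a,a)/2}\,E\big[e^{i\xi(b)}\Phi\big].
\end{equation}

b) Equation (\ref{ret}) holds on $B\times\R$, with $w$ given by (\ref{wxi}).

c) The norms $\|u\|_{X([t,t+1])}$, $t\in\R$, are bounded in probability.
\end{definition}

Property a) says that $\xi(a)$ is normal with variance $\cC(a,a)$, and is independent
of the collection formed by $u|_{t\le\sigma}$ and all $\xi(b)$ with $\cC(a,b)=0$. In
particular, $\xi$ is Gaussian with covariance $\cC$. For $a\in\cA$ and large $t$ define
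\begin{equation}\label{xit}
\xi_t(a)=\frac1{4\pi t}\int\Big[v_0(y)\,a\Big(|y|-t,\frac y{|y|}\Big)
-u_0(y)\,\partial_sa\Big(|y|-t,\frac y{|y|}\Big)\Big]dy .
\end{equation}
Theorem \ref{main} will be deduced from two propositions.

\begin{pro}\label{limit}
Every sequence of times tending to $+\infty$ has a subsequence along which
$(\xi_t,\,u(\cdot,t+\cdot),\,W(t))$ converges in distribution. The limit is
$(\xi,u,W(0))$, where $(\xi,u)$ is a causal solution and $W(0)$ is given by (\ref{wxi}).
\end{pro}

Here $\xi_t$ converges in a local Sobolev space of sufficiently negative order, $u$ in
$X_\loc$, and $W(t)$ in $\cH^{-\ve}$.

\begin{pro}\label{unique}
All causal solutions have the same distribution.
\end{pro}

The proof of Proposition \ref{unique} uses only {\bf E1}, {\bf E2} and the properties
of $c_\om$ listed after (\ref{com}).

\subsection{Examples}

Let $Z\not\equiv0$ be a homogeneous random function satisfying {\bf S0}, {\bf S2} and
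{\bf S3}. Let $T(x_3)>0$ be smooth and equal to $T_\pm$ for $\pm x_3>r_0$. Then
$Y_0=\sqrt{T(x_3)}\,Z$ satisfies {\bf S0}--{\bf S3}. One can take for $Z$ a smooth
Gaussian field with compactly supported correlations, or a suitable odd function of
it, as in \cite[Section 2.5]{DKS}. One can also take the shot noise
$Z(x)=\sum_j\pm\Psi(x-x_j)$, where $x_j$ are Poisson points, the signs are independent
and symmetric, and $\Psi\in C_0^\infty\oplus C_0^\infty$. In a bounded region this
last field is described by finitely many parameters, and it vanishes there with
positive probability.

\section{Application to Gibbs measures}

Let $Y_\pm=(u_\pm,v_\pm)$ be independent Gibbs fields of the free wave equation with
temperatures $T_\pm>0$. Their four components are independent, centered and Gaussian,
with
$$E\langle u_\pm,\phi\rangle^2=T_\pm\|\phi\|^2_{\dot H^{-1}},\qquad
E\langle v_\pm,\phi\rangle^2=T_\pm\|\phi\|^2_{L^2}.$$
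Let $\chi_\pm(x_3)$ be smooth, equal to $1$ for $\pm x_3>r_0$ and to $0$ for
$\pm x_3<-r_0$. Take a real $\theta\in C_0^\infty(\{|x|<r_0/2\})$, $\theta\not\equiv0$.
Following \cite[Section 3]{DKS}, put
\begin{equation}\label{gibbs}
Y_0=\theta*\tilde Y,\qquad \tilde Y=\chi_-Y_-+\chi_+Y_+ .
\end{equation}
The correlations of $u_0$ decay like $|x-y|^{-1}$, so {\bf S3} fails.

\begin{theorem}\label{tgibbs}
Let {\bf E1} and {\bf E2} hold. Then the conclusions of Theorem \ref{main} hold for the
initial datum (\ref{gibbs}), with
$$c_\om=\frac{T_\pm}{8\pi^2}\,\theta_\om*\check\theta_\om,\quad \pm\om_3>0,
\qquad \check\theta_\om(s)=\theta_\om(-s).$$
\end{theorem}

Let $j(x)=-\int\dot u(x)\nabla u(x)\,d\mu_\infty$ be the mean energy current in the
limit state.

\begin{theorem}\label{current}
In the setting of Theorem \ref{main} or \ref{tgibbs}, the average of $j$ over the unit
ball centered at $x_0$ tends to $\bar j=\int_{S^2}\om\,c_\om''(0)\,d\om$ as
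$|x_0|\to\infty$. For the datum (\ref{gibbs}),
$$\bar j_3=-\frac{T_+-T_-}{8\pi^2}\int_{\om_3>0}\om_3\,\|\theta_\om'\|^2_{L^2}\,d\om .$$
\end{theorem}

Thus far from the scatterer the energy flows from the hotter half-space to the colder
one, at the same rate as in the linear problem.

\section{A priori bounds}

For bounded $I$ put $Z(I)=L^1(I;L^2(B))$ and $\cV(I)=L^{p'}(I;L^{2p'}(B))$, where
$p'=p/(p-1)$. Multiplication by $V\in\cV$ maps $X$ to $Z$, and $Z^*$ to $X^*$, with
norm at most $\|V\|_\cV$. By {\bf E1}, the map $u\mapsto f(u)$ is $C^1$ from $X$ to $Z$,
and
\begin{equation}\label{fu}
\|\partial_uf(u)\|_\cV\le C(\|u\|_X+\|u\|_X^{p-1}).
\end{equation}
We use the Strichartz estimate in $\R^3$ (see \cite{Sog}): if $0\in I$, then
\begin{equation}\label{strich}
\|\phi\|_{L^5(I;L^{10})}+\|\nabla_{x,t}\phi\|_{L^\infty(I;L^2)}\le
C\big(\|\nabla_{x,t}\phi(0)\|_{L^2}+\|\Box\phi\|_{L^1(I;L^2)}\big).
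\end{equation}
Since $p<5$, this estimate, Rellich's theorem and interpolation show that
$G^\pm:Z\to X$ are compact on bounded intervals. So are their transposes
$G^\mp:X^*\to Z^*$, and so is the map $W(0)\mapsto w$ from $\cH$ to $X(I)$.

Fix $\tau=\max(135,\,2r_1+10)$, and put
$$I_j=[j\tau,(j+1)\tau],\qquad \eta_j=\|W(j\tau)\|^2_{\tau+2}.$$
For a solution of (\ref{ret}) define functions on $\R^3\times\R$ and their energies by
$$v^t=-G^+\big(1_{[t-2,\infty)}f(u)\big),\qquad
e(t)=\tfrac12\|\nabla_{x,t}v^t(t)\|_{L^2}^2+\int F(x,u(x,t))\,dx .$$

\begin{lemma}\label{energy}
Let $u\in X_\loc$ satisfy (\ref{ret}) for $t\ge0$, where $w$ is a free solution with
$W(0)\in\cH$. Put $M=e(0)+\eta_0$. Then, with some $C$ and $N$,
$$e(\tau)\le\tfrac12e(0)+C\eta_0,\qquad \sup_{t\in I_0}\int F(x,u)\,dx\le CM,\qquad
\|u\|_{X(I_0)}\le CM^{1/2}(1+M)^N .$$
\end{lemma}

\begin{proof}
Multiply $W(0)$ by a cutoff equal to $1$ for $|x|\le\tau+1$ and to $0$ for
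$|x|\ge\tau+2$, and let $\tilde w$ be the corresponding free solution. Then
$\tilde u=\tilde w+v^0$ coincides with $u$ on $B\times I_0$. Hence $\tilde u$ is a
compactly supported finite-energy solution of the nonlinear equation on
$\R^3\times I_0$. Let $\en=\frac12|\nabla_{x,t}\tilde u|^2+F(x,\tilde u)$. As $v^0(0)$ is
supported in $|x|\le3$,
$$\int(1+|x|)\,\en(x,0)\,dx\le8e(0)+C\eta_0 .$$
Energy conservation gives the second bound. For $J\subset I_0$ with $|J|\le1$, the norm
$\nu=\|\tilde u\|_{L^5(J;L^{10})}$ satisfies
$\nu\le CM^{1/2}+C|J|^{1-p/5}(\nu^2+\nu^p)$ by (\ref{strich}). By continuity,
$\nu\le2CM^{1/2}$ if $|J|$ is less than a negative power of $C(1+M)$. This gives the
third bound.

Put $P(t)=\int\dot{\tilde u}\,(x\cdot\nabla\tilde u+\tilde u)\,dx$. The dilation identity
and {\bf E2} give
$$\dot P=-\int\en\,dx+\int(4F+x\cdot\nabla_xF-\tilde uf)\,dx\le-\int\en\,dx .$$
Also $|P|\le\int|x|\en\,dx$, because
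$\int r(\partial_r\tilde u+\tilde u/r)^2dx\le\int r(\partial_r\tilde u)^2dx$ for $r=|x|$.
Therefore $\int(t-|x|)\en(x,t)\,dx\le\int|x|\en(x,0)\,dx$. The energy in the region
$|x|>t+s$ does not increase in $t$. Integrating this fact over $s>0$, we get the same
bound for $\int(|x|-t)_+\en(x,t)\,dx$. Thus
$$\int(t-|x|)_+\,\en(x,t)\,dx\le2\int|x|\,\en(x,0)\,dx .$$
On $[\tau-2,\tau]$ the function $v^\tau$ is the difference between $\tilde u$ and the free
solution with the same data at time $\tau-2$, and $v^\tau(\tau)$ is supported in
$|x|\le3$. The local energy inequalities for these two solutions yield
$$e(\tau)\le4\int_{|x|<5}\en(x,\tau-2)\,dx\le\frac{64}{\tau-7}\,e(0)+C\eta_0 .\qedhere$$
\end{proof}

For the Gaussian wave (\ref{wxi}) put
$$\Th_j=\sum_{i\le j}2^{i-j}\eta_i .$$
This sequence is stationary. Each $\Th_j$ is the squared norm of a nonzero centered
Gaussian vector in a separable Hilbert space. Hence $\Th_j>0$ almost surely,
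$P(\Th_j<\ve)>0$ for every $\ve>0$, and $Ee^{c\Th_j}<\infty$ for some $c>0$
\cite{Bog}. Note that $\eta_j$ depends only on $\xi$ restricted to
$|s-j\tau|<\tau+3$. The field $\xi$ has dependence range $r_0$ in $s$, so it is ergodic
under every nontrivial shift in $s$.

For a causal solution, $e(t)$ is bounded in probability by property c). Iterating
Lemma \ref{energy} from $-\infty$ and using (\ref{fu}), we find that almost surely
\begin{equation}\label{path}
\sup_{t\in I_j}\int F(x,u)\,dx\le C\Th_j,\qquad
\|u\|_{X(I_j)}+\|\partial_uf(u)\|_{\cV(I_j)}\le\varrho(\Th_j),
\end{equation}
where $\varrho(\theta)=C\theta^{1/2}(1+\theta)^N$ with new constants. The right-hand sides
depend on $\xi$ only.

\begin{lemma}\label{volt}
Let $|I|\le\tau$ and $V\in\cV(I)$. The operator $1+G^+V$ on $X(I)$ and its transpose
$1+VG^-$ have inverses of norm at most $\exp(C(1+\|V\|_\cV^2))$.
\end{lemma}

\begin{proof}
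Divide $I$ into at most $C(1+\|V\|^2_\cV)$ intervals on each of which
$\|G^+\|\,\|V\|_\cV\le1/2$, and solve on them in succession. Each step increases the
bound by at most a fixed factor.
\end{proof}

From now on $L(\theta)=\exp(C(1+\theta)^N)$, with sufficiently large fixed $C$ and $N$.

\section{Limit points}

We prove Proposition \ref{limit} under {\bf S0}--{\bf S3}. In this section $u$ and $w$
are the solutions with the datum $Y_0$.
\medskip

\emph{Step 1. Correlations.} In the double integral for $E\,\xi_t(a)\xi_t(b)$ use the
variables $y=(t+s)\om$ and $y'=y-z$. By {\bf S3} only $|z|\le r_0$ contributes. As
$t\to\infty$ we have $|y'|-t\to s-z\cdot\om$ and $y'/|y'|\to\om$. Moreover,
$Q_0^{ij}(y,y')=q_\pm^{ij}(z)$ for large $t$ if $\pm\om_3>0$. Dominated convergence and
integration by parts in $s$ give
\begin{equation}\label{cov}
E\,\xi_t(a)\xi_t(b)\to\cC(a,b).
\end{equation}
In particular $\cC\ge0$. Let $c^+_\om$ be given by (\ref{com}) with $q_+$, for all
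$\om\in S^2$. Its Fourier transform at each $\lambda$ is real-analytic in $\om$. So if
$c^+_\om\equiv0$ on a set of positive measure, then this holds for all $\om$. But the
Fourier transform of $8\pi^2(c^+_\om+c^+_{-\om})$ is
$\hat q_+^{11}(\lambda\om)+\lambda^2\hat q_+^{00}(\lambda\om)$, and both terms are
nonnegative. We would get $q_+\equiv0$. The same applies to $q_-$. Hence
$c_\om\not\equiv0$ for almost all $\om$.

By the Kirchhoff formula,
$\langle w(\cdot,t+\cdot),\ell\rangle=\langle u_0,\partial_t\Psi_t\rangle+\langle v_0,\Psi_t\rangle$
for large $t$, where
$$\Psi_t(y)=\int\frac{\ell(x,|x-y|-t)}{4\pi|x-y|}\,dx
=\frac1{4\pi t}\,\ell^\sharp\Big(|y|-t,\frac y{|y|}\Big)+O(t^{-2}).$$
This function is supported in a shell $||y|-t|\le C$, and the expansion can be
differentiated in $t$. Therefore
\begin{equation}\label{approx}
E\,|\langle w(\cdot,t+\cdot),\ell\rangle-\xi_t(\ell^\sharp)|^2\to0 .
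\end{equation}
For $t\ge1$, the values of $w$, $\nabla w$ and $\dot w$ are integrals of the derivatives
in {\bf S2} over a sphere of radius $t$, with weights $O(1/t)$. By {\bf S0}, {\bf S2} and
{\bf S3} their variances are bounded (cf.\ \cite[Lemma 4.1]{DKS}). Thus
\begin{equation}\label{bounds}
\sup_{t\ge0}E\|W(t)\|_R^2<\infty,\qquad E\,\xi_t(a)^2\le C\|a\|_{C^2}^2,
\end{equation}
the second bound holding for large $t$ and $a$ supported in a fixed compact set.
\medskip

\emph{Step 2. Stein's identity.} Let $\sigma,a,b$ be as in Definition \ref{causal}, and
let $\Phi_t$, $|\Phi_t|\le1$, be a function of $u$ on $B\times[0,t+\sigma]$. We claim that
\begin{equation}\label{stein}
E\big[(\xi_t(a)-i\cC(a,b))\,e^{i\xi_t(b)}\Phi_t\big]\to0 .
\end{equation}
Split the integrals (\ref{xit}) over unit cubes: $\xi_t(a)=\sum A_z$ and
$\xi_t(b)=\sum B_z$. There are $O(t^2)$ nonzero terms, each of $L^4$ norm $O(1/t)$. Let
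$B_z^*$ be the sum of $B_{z'}$ over the cubes at distance at most $r_0$ from the cube $z$.
By the finite speed of propagation, $\Phi_t$ depends only on $Y_0$ in the ball
$|y|\le t+\sigma+1$. So $A_z$ is independent of the pair $(\xi_t(b)-B_z^*,\Phi_t)$, and
$$E\big[A_ze^{i\xi_t(b)}\Phi_t\big]
=E\big[A_z(1-e^{-iB_z^*})e^{i\xi_t(b)}\Phi_t\big]
=iE\big[A_zB_z^*e^{i\xi_t(b)}\Phi_t\big]+O(t^{-3}).$$
The sum $\sum A_zB_z^*$ has mean $E\,\xi_t(a)\xi_t(b)$ and variance $O(t^{-2})$. Now
(\ref{stein}) follows from (\ref{cov}).
\medskip

\emph{Step 3. Passage to the limit.} This step uses only (\ref{approx}), (\ref{bounds})
and (\ref{stein}). By (\ref{bounds}), the families $\xi_t$, $W(t)$ and $w(\cdot,t+\cdot)$
are tight, the last one in $X_\loc$. Since $e(0)<\infty$ almost surely, Lemma
\ref{energy} shows that $\|u\|_{X([t,t+1])}$ is bounded in probability. By (\ref{ret})
and the compactness of $G^+$, the family $u(\cdot,t+\cdot)$ is tight in $X_\loc$.

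Take a joint limit point. It has property c). It satisfies (\ref{ret}) by continuity, and
(\ref{wxi}) by (\ref{approx}). The limit of $W(t)$ is the Cauchy datum of the limit wave,
since the pairing of $W(t)$ with any test function can be written as
$\langle w(\cdot,t+\cdot),\ell\rangle$ with a fixed $\ell\in C_0^\infty$. By (\ref{stein})
and uniform integrability,
$$E[\xi(a)e^{i\xi(b)}\Phi]=i\cC(a,b)\,E[e^{i\xi(b)}\Phi]$$
for bounded continuous, and hence for bounded measurable, functions $\Phi$ of
$u|_{t\le\sigma}$. With $b+\lambda a$ in place of $b$, this is a differential equation in
$\lambda$ for $E[e^{i\xi(b+\lambda a)}\Phi]$. Its solution gives (\ref{C}).\qed

\section{Control of the linearized equation}

Fix $n\ge2$ and put $\cX=X([-2,0])$. Given a history $y=u|_{[-2,0]}\in\cX$ and
$w\in X([0,n\tau])$, equation (\ref{ret}) has at most one solution in $X([0,n\tau])$, by
Lemma \ref{volt}. Denote by $S(y,w)\in\cX$ its restriction to $[n\tau-2,n\tau]$, shifted
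in time. By the implicit function theorem, $S$ is a $C^1$ map on an open set. Its
derivative in the direction $(z_0,h)$ is found from
\begin{equation}\label{lin}
z=z_0\ \text{ on }[-2,0],\qquad z+G^+(Vz)=h\ \text{ on }[0,n\tau],
\end{equation}
where $V=\partial_uf(u)$. We denote the resulting operators by $D_yS$ and $D_wS$, for an
arbitrary $V\in\cV$. The operator $D_yS$ is compact, because it factors through $G^+$.

Put $\Th^k=(\Th_{kn-1},\dots,\Th_{kn+n-1})$ and
$\Lambda(\theta)=\prod_{j=-1}^{n-1}L(\theta_j)$. If $u$ satisfies (\ref{path}), then
Lemma \ref{volt}, applied on each $I_j$, gives
\begin{equation}\label{DS}
\|D_yS\|\le\min\big(1,C\varrho(\Th_{-1})\big)\,\Lambda(\Th^0),
\end{equation}
and for a second solution with the same $w$
\begin{equation}\label{stab}
\|S(y',w)-S(y,w)\|\le\Lambda(\Th^0)\|y'-y\|\quad\text{if}\quad
\Lambda(\Th^0)\|y'-y\|\le1 .
\end{equation}
Indeed, the difference $z$ of the two solutions satisfies (\ref{lin}) with $h=0$ and
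$V=\int_0^1\partial_uf(u+sz)\,ds$. As long as $\|z\|_{X([-2,t])}\le2$, this potential is
bounded on $I_j$ by a polynomial in $\Th_j$, so that
$\|z\|_{X([-2,t])}\le\Lambda(\Th^0)\|y'-y\|\le1$. By continuity the value $2$ is never
reached.

Adding $c_\om*a$ to $\xi$ changes $w$ by the free wave
$$h_a(x,t)=\int_{S^2}(c_\om*a)(t+x\cdot\om,\om)\,d\om .$$
Let $\cA_n$ consist of the $a\in\cA$ supported in $r_1<s<n\tau-r_1$. For such $a$, the
wave $h_a$ vanishes on $B$ at all times outside $[0,n\tau]$. These waves are our
controls. For $\theta=(\theta_{-1},\dots,\theta_{n-1})$ let $\Gamma_n(\theta)$ be the least
constant such that
$$\inf_{a\in\cA_n}\|D_yS\,z_0+D_wS\,h_a\|\le\Gamma_n(\theta)\|z_0\|,\qquad z_0\in\cX,$$
for every $V$ with $\|V\|_{\cV(I_j)}\le\varrho(\theta_j)$, $-1\le j<n$. Inequalities between
vectors are understood coordinatewise.

\begin{pro}\label{control}
For every $A>0$ there are $n$ and finitely many vectors $\theta^{(l)}>0$ such that
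$\Gamma_n(\theta^{(l)})\le e^{-An}$ and the set
$\cG=\bigcup_l\{0\le\theta<\theta^{(l)}\}$ satisfies $P(\Th^0\in\cG)>1/2$.
\end{pro}

We need two lemmas. Call $\psi\in X^*$ \emph{invisible} on an interval $J$ if
$(c_\om*\psi^\sharp)(s,\om)=0$ for $s\in J$ and $\om_3\ne0$. This convolution equals
$\iint\psi(x,t)\,c_\om(s-t-x\cdot\om)\,dx\,dt$, so it is continuous for $\om_3\ne0$.
Since $\langle\psi,h_a\rangle=\iint a\,(c_\om*\psi^\sharp)\,ds\,d\om$, the function $\psi$ is
invisible on $(r_1,n\tau-r_1)$ exactly when it annihilates all the controls.

\begin{lemma}\label{jets}
For every $\kappa>0$ there are a bounded linear map $m$ from $X^*(I_0)$ to a
finite-dimensional space and an invertible matrix $\mathsf M$ with the following
properties.

i) If $\psi$ is invisible on $(r_1,\tau-r_1)$, then
$$\|(G^+-G^-)\psi\|_{Z^*([\tau/2,\,\tau/2+2])}\le|m(\psi)|+\kappa\|\psi\|_{X^*(I_0)} .$$

ii) If $\psi$ is invisible on $(r_1,2\tau-r_1)$, then
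$m(\psi(\cdot,\cdot+\tau))=\mathsf M\,m(\psi)$.
\end{lemma}

\begin{proof}
For each $\om$ with $\om_3\ne0$ and $c_\om\not\equiv0$, apply Lemma \ref{mp} of Appendix A to
$c=c_\om$ and $g=\psi^\sharp(\cdot,\om)$. Each zero of the Laplace transform of $c_\om$ gives a
finite vector of functionals of $g$. Evaluated at $s=\tau/2$, it is a bounded linear map
$m_\beta$ on $X^*(I_0)$ with property ii). Here $\beta$ labels the direction and the zero.

Let $\mathcal N\subset X^*(I_0)$ be the closed subspace of functions invisible on
$(r_1,\tau-r_1)$, and let $K$ be the compact operator on the left of i). If
$\psi\in\mathcal N$ and all $m_\beta(\psi)$ vanish, then $\psi^\sharp=0$ almost everywhere on
$(r_1,\tau-r_1)\times S^2$, by Lemma \ref{mp}. Then $K\psi=0$, because in the sense of
distributions
$$(G^+-G^-)\psi(x,t)=-\frac1{8\pi^2}\int_{S^2}\partial_s\psi^\sharp(t+x\cdot\om,\om)\,d\om .$$
This formula follows from
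$\int_{S^2}\delta'(t+x\cdot\om)\,d\om=2\pi|x|^{-1}[\delta(t+|x|)-\delta(t-|x|)]$.

The space $X^*(I_0)$ is reflexive, so the set
$\{\psi\in\mathcal N:\|\psi\|\le1,\ \|K\psi\|\ge\kappa\}$ is weakly compact. It is covered by the
weakly open sets $\{|m_\beta|>1/l\}$, $l\ge1$. Choose a finite subcover, and let $m$ be a large
multiple of the direct sum of the corresponding $m_\beta$.
\end{proof}

The next lemma says that a lull of any depth can be followed by a typical future.

\begin{lemma}\label{lull}
Let $\Xi(\theta)$ be a measurable function of $\theta=(\theta_j)_{j\ge0}$, nondecreasing in each
$\theta_j$. It may also depend on $\xi|_{s>2\tau-3}$ and on random variables independent of
$\xi$. Suppose that $\Xi((\Th_j+M2^{-j})_{j\ge0})<\infty$ almost surely for every $M$. Then
there is $M'$ such that
$$P\big(\Th_0\le\ve,\ \Xi((\Th_j)_{j\ge0})\le M'\big)>0\quad\text{for all }\ve>0 .$$
\end{lemma}

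\begin{proof}
Let $Q=\{\Th_0\le\ve\}$, $\ve\le1$. This is a symmetric convex set of positive Gaussian measure.
The Khatri--\v Sid\'ak inequality \cite{Bog} states that
$P(|l|\le s\mid Q)\ge P(|l|\le s)$ for every linear functional $l$. Hence
$E(\eta_1+\eta_2\mid Q)\le2E\eta_0$. So, given $Q$, with probability at least $3/4$ we have
$$\Th_j\le\Th_j^++M2^{-j}\quad\text{for all }j\ge0,\qquad
\Th_j^+=\sum_{3\le i\le j}2^{i-j}\eta_i,$$
where $M$ does not depend on $\ve$. The variable $\Xi((\Th^+_j+M2^{-j})_j)$ is finite, and it is
independent of $Q$ since $\tau>r_0+6$. Choose $M'$ so that it is at most $M'$ with probability
at least $3/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
It suffices to prove that for every $A>0$, almost surely,
\begin{equation}\label{rate}
\limsup_{n\to\infty}n^{-1}\log\Gamma_n(2\Th^0)\le-A .
\end{equation}
Indeed, $\Gamma_n$ is nondecreasing and $\Th^0>0$. So by (\ref{rate}) with $A+1$, for large $n$
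there is, with probability greater than $1/2$, a rational vector $\theta>\Th^0$ with
$\Gamma_n(\theta)\le e^{-An}$. Finitely many such vectors suffice.

Put $\theta_j=2\Th_j$, and let $\|V\|_{\cV(I_j)}\le\varrho(\theta_j)$.
\medskip

\emph{Step 1. Duality.} Take $\psi_0\in X^*([n\tau-2,n\tau])$ of norm $1$, and let $\psi$ be the
function supported in $[0,n\tau]$ that solves $\psi+VG^-\psi=\psi_0$ there. For the solution of
(\ref{lin}),
$$\langle\psi_0,z\rangle=\langle\psi,h\rangle-\langle VG^-\psi,z_0\rangle .$$
Put $N_j=\|\psi\|_{X^*([j\tau,j\tau+2])}$. By the Hahn--Banach theorem,
$\Gamma_n(\theta)\le C\varrho(\theta_{-1})\sup N_0$, where the supremum is over $V$ and over those
$\psi_0$ for which $\psi$ is invisible on $(r_1,n\tau-r_1)$. Fix such a $\psi$. Lemma \ref{volt}
gives
\begin{equation}\label{back}
\|\psi\|_{X^*(I_{n-1})}\le L(\theta_{n-1}),\qquad
\|\psi\|_{X^*(I_j)}\le\min\big(1,C\varrho(\theta_j)\big)L(\theta_j)N_{j+1},\quad j\le n-2 .
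\end{equation}

\emph{Step 2. Weak potentials.} Suppose that $\varrho(\theta_j)\le\ve_0$ and $j\le n-2$, where
$\ve_0$ is a small fixed constant. Let $t_1=j\tau+\tau/2$ and $J=[t_1-2,t_1+2]$. We write
$$\psi=-VG^-\psi\ \text{ on }[t_1-2,t_1],\qquad
\psi=-VG^+\psi+V(G^+-G^-)\psi\ \text{ on }[t_1,t_1+2].$$
Both terms $G^\mp\psi$ involve only the values of $\psi$ on $J$. (This is a dual form of
Russell's use of the Huygens principle in control theory \cite{Rus}.) For small $\ve_0$ they can
be absorbed, so that
$$\|\psi\|_{X^*(J)}\le\|(G^+-G^-)\psi\|_{Z^*([t_1,t_1+2])} .$$
Moreover, $N_j\le C\|\psi\|_{X^*(J)}$ by Lemma \ref{volt}. Now apply Lemma \ref{jets} and
(\ref{back}), and rescale $m$. For any $\kappa\in(0,1)$ we obtain vectors
$m_j=m(\psi(\cdot,\cdot+j\tau))$ such that
\begin{equation}\label{rec}
m_{j+1}=\mathsf Mm_j,\qquad N_j\le|m_j|+\nu(\theta_j)N_{j+1},\qquad 0\le j\le n-2 .
\end{equation}
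Here $\nu(\theta)=\kappa$ if $\varrho(\theta)\le\ve_0$, and $\nu(\theta)=L(\theta)$ otherwise. Fix
$\ve_1>0$ with $\varrho(2\ve_1)\le\ve_0$. Since $P(2\Th_0\le\ve_1)>0$ and $\log L(2\Th_0+\ve_1)$ is
integrable, we can choose $\kappa$ so small that
\begin{equation}\label{drift}
E\log\nu(2\Th_0+\ve_1)<-3A .
\end{equation}
This fixes $m$ and $\mathsf M$. In the rest of the proof the constants may depend on them, but
not on $n$, $V$ or $\psi$.
\medskip

\emph{Step 3. A deep lull.} Split $m_j=m_j'+m_j''$ according to the eigenvalues of $\mathsf M$ of
modulus at most $e^A$ and greater than $e^A$. For $i\le j\le n-1$,
$$|m_j'|\le Ce^{2A(j-i)}|m_i'|,\qquad |m_j''|\le Ce^{-A(n-j)}L(\theta_{n-1}).$$
Put $\Xi_i=\sup_{j>i}e^{3A(j-i-1)}\prod_{i<l<j}\nu(\theta_l)$. Iterating (\ref{rec}) from $i+1$ to
$n-1$, we get
$$N_{i+1}\le C\,\Xi_i\big(|m_i'|+e^{-A(n-i)}L(\theta_{n-1})\big).$$
On the other hand, $|m_i'|\le C\varrho(\theta_i)L(\theta_i)N_{i+1}$ by (\ref{back}). Hence there is a
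constant $C_1$ such that
\begin{equation}\label{absorb}
C_1\Xi_i\,\varrho(\theta_i)L(\theta_i)\le1\quad\Longrightarrow\quad
N_{i+1}\le C\,\Xi_i\,e^{-A(n-i)}L(\theta_{n-1}).
\end{equation}
By (\ref{drift}) and the ergodic theorem, $\Xi_0$ satisfies the hypothesis of Lemma \ref{lull}. As
$\varrho(0)=0$, the condition in (\ref{absorb}) has positive probability. By ergodicity it holds,
almost surely, for some $i\ge0$. This $i$ depends on $\xi$ only. Finally,
$N_0\le L(\theta_0)\cdots L(\theta_i)N_{i+1}$, and $\log L(\theta_{n-1})=o(n)$ almost surely. This
proves (\ref{rate}).
\end{proof}

\section{Uniqueness of the causal solution}

We prove Proposition \ref{unique}. Note that $E\log2\Lambda(\Th^0+1)\le C_0n$, with $C_0$
independent of $n$. So we can fix $A$, and then $n$ and $\cG$ from Proposition \ref{control}, in
such a way that $\gamma=e^{-An}$ satisfies
\begin{equation}\label{gam}
10\gamma\le1,\qquad E\log2\Lambda(\Th^0+1)+\tfrac12\log4\gamma<0 .
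\end{equation}

\emph{Step 1. Feedback.} Consider the pairs $(y,w)$ that come from solutions on $B\times\R$
satisfying (\ref{path}) with $\Th^0\in\cG$. Let $\cK$ be the closure of this set in
$\cX\times X([0,n\tau])$. As $\cG$ is bounded, the corresponding $w$ and $u=w-G^+f(u)$ range over
precompact subsets of $X([-2,n\tau])$. Therefore $\cK$ is a compact subset of the domain of $S$,
and at each of its points $V$ obeys the bounds associated with one of the vectors $\theta^{(l)}$.

Fix a point of $\cK$. Since $D_yS$ is compact, there is a measurable map $z\mapsto a(z)$ from the
unit sphere of $\cX$ to a \emph{finite} subset of $\cA_n$ with
$\|D_yS\,z+D_wS\,h_{a(z)}\|\le2\gamma$. The same map gives the bound $3\gamma$ in a neighborhood of
the point. Extend these maps by homogeneity, and combine finitely many of them by a Lipschitz
partition of unity on $\cK$. We get a measurable function $a(y,w,z)$, defined for all arguments,
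with values in a finite-dimensional space $\mathcal E\subset\cA_n$. Its norm and its Lipschitz
constant in $w$ are at most $C\|z\|$, and
$$\|D_yS\,z+D_wS\,h_{a(y,w,z)}\|\le3\gamma\|z\|\quad\text{on }\cK .$$
If $\cC(a,a)=0$ then $h_a=0$. So we may assume that $\mathcal E$ has a $\cC$-orthonormal basis
$a_1,\dots,a_d$, and identify it with $\R^d$. Since $S$ is $C^1$ near $\cK$, there is $\delta_*>0$
such that
\begin{equation}\label{squeeze}
\|S(y+z,w+\chi h_{a(y,w,z)})-S(y,w)\|\le\big((1-\chi)\|D_yS\|+4\gamma\big)\|z\|
\end{equation}
for $(y,w)\in\cK$, $\|z\|\le\delta_*$ and $0\le\chi\le1$. We will decrease $\delta_*$ below, when
necessary.
\medskip

\emph{Step 2. Independent coordinates.} Let $a_{k,i}$ be the translate of $a_i$ by $kn\tau$ in
$s$. These functions are $\cC$-orthonormal, since the supports for different $k$ are more than
$r_0$ apart. Put $\zeta_k=(\xi(a_{k,i}))_{i\le d}$. Fix an integer $k_0$ and write
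$$\xi=\xi^\perp+\sum_{k\ge k_0}\sum_i\zeta_{k,i}\;c_\om*a_{k,i}.$$
By (\ref{C}), for a causal solution the vectors $\zeta_k$, $k\ge k_0$, are independent, standard
normal, and independent of $(\xi^\perp,u|_{t\le k_0n\tau})$. Let $y_k\in\cX$ be the history of $u$
at time $kn\tau$, and $w_k$ the restriction of $w$ to the following block of length $n\tau$. Then
$y_{k+1}=S(y_k,w_k)$. Given $\xi^\perp$, the function $w_k$ depends only on $\zeta_k$, and $\Th^k$
does not depend on $\zeta_l$ for $l>k$.

Choose $\ve_2\in(0,1)$ and $M$ such that
\begin{equation}\label{good}
P\big(\Th^0+2\ve_2\in\cG,\ |\zeta_0|\le M\big)>1/2 .
\end{equation}
Let $\chi_k\in[0,1]$ be a fixed Lipschitz function of $(\Th^k,\zeta_k)$. We take it equal to $1$
if $\Th^k+\ve_2\in\cG$ and $|\zeta_k|\le M$, and equal to $0$ if $\Th^k\notin\cG$ or
$|\zeta_k|\ge M+1$. The functions $\Th_j^{1/2}$ are uniformly Lipschitz in $\zeta_k$, and $\cG$ is
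bounded. Hence $\chi_k$ is uniformly Lipschitz in $\zeta_k$ when the other coordinates are fixed.
\medskip

\emph{Step 3. The coupling.} Let $(\xi,u)$ and $(\xi',u')$ be causal solutions. Their parts
$\xi^\perp$ have the same distribution. So we can realize $u$ and $u'$ for $t\le k_0n\tau$ on one
probability space, with a common $\xi^\perp$. Adjoin independent standard normal vectors
$\zeta_k$, $k\ge k_0$, and independent variables $U_k$, $k\in\mathbb Z$, uniform on $[0,1]$. This
defines $(\xi,u)$. We construct $\zeta_k'$ recursively. Put $\delta_k=\|y_k'-y_k\|$.

If $\delta_k>\delta_*$, let $\zeta_k'=\zeta_k$. Otherwise consider the map of $\R^d$
$$\Psi(\zeta_k)=\zeta_k+\chi_k\,a(y_k,w_k,y_k'-y_k),$$
with $\xi^\perp$ and all earlier variables fixed. It is the identity outside the ball of radius
$M+1$. The norm and the Lipschitz constant of $\Psi-{\rm id}$ are at most $C\delta_k\le1/2$. So
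$\Psi$ is a bi-Lipschitz bijection, and it maps the standard normal law to a law with relative
density $r$, where $|r-1|\le C\delta_k$ and $r=1$ outside that ball. Put $\zeta_k'=\Psi(\zeta_k)$ if
$U_k\ge1-1/r(\Psi(\zeta_k))$. In the opposite case draw $\zeta_k'$ afresh, with relative density
proportional to $(1-r)_+$.

The first case contributes the relative density $\min(r,1)$. Hence $\zeta_k'$ is standard normal
conditionally on the earlier variables, and the resulting pair $(\xi',u')$ has the correct
distribution. We always have $|\zeta_k'-\zeta_k|\le2M+2$. Also $\zeta_k'=\Psi(\zeta_k)$ whenever
$\delta_k\le\delta_*$ and $U_k\ge C_2\delta_k$, for a constant $C_2$. We assume that
$2C_2\delta_*\le1$.
\medskip

\emph{Step 4. Contraction before a typical future.} For notational convenience suppose that
$k_0<0$, and look at the time $k=0$. Put $\nu_k=4\gamma$ if $k\ge1$, $\Th^k+\ve_2\in\cG$ and
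$|\zeta_k|\le M$. Put $\nu_k=2\Lambda(\Th^k)$ in all other cases. By (\ref{DS}) and
(\ref{squeeze}) when $\Th^k\in\cG$, and by (\ref{stab}) when $\Th^k\notin\cG$,
$$\delta_{k+1}\le\nu_k\delta_k\quad\text{if}\quad\delta_kD_k\le1,\qquad
D_k:=\delta_*^{-1}+C_2/U_k+\Lambda(\Th^k).$$
Let $\Xi=\sup_{k\ge0}(1+k)D_k\prod_{0\le l<k}\nu_l$. By induction, $\delta_0\Xi\le1$ implies
\begin{equation}\label{success}
\delta_k\le\delta_*/(1+k),\qquad|\zeta_k'-\zeta_k|\le C\delta_k,\qquad k\ge0 .
\end{equation}
The variable $\Xi$ is nondecreasing in $(\Th_j)_{j\ge-1}$. Apart from these, it depends only on
the $\zeta_k$ with $k\ge1$ and the $U_k$ with $k\ge0$. It remains finite if we add a fixed
multiple of $2^{-j}$ to $\Th_j$. This follows from (\ref{gam}), (\ref{good}) and the ergodic
theorem, since $\log D_k=o(k)$. By Lemma \ref{lull}, with the indices shifted by one, there is
$M'$ such that the event
$$\Omega_0=\{\Th_{-1}\le\ve,\ \ \Xi\le M',\ \ U_k\ge1/2\text{ for }-2K\le k<0\}$$
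has positive probability for all $\ve>0$ and all $K$.
\medskip

\emph{Step 5. Contraction during a lull.} We claim that $\delta_0\le1/M'$ on $\Omega_0$, provided
$k_0\le-2K$, where $K$ is fixed large and then $\ve$ small. On $\Omega_0$ we have
$\Th_j\le2^{-1-j}\ve$ for $j<0$. So for small $\ve$ and $-2K\le k<0$ we have $\Th^k\in\cG$, and
$\|D_yS\|\le\gamma$ by (\ref{DS}). For these $k$, by (\ref{squeeze}),
$$\delta_k\le\delta_*\quad\Longrightarrow\quad\delta_{k+1}\le5\gamma\delta_k\le\delta_k/2 .$$
Suppose that $\delta_k>\delta_*$ for all $-2K\le k<-K$. Then $\zeta_k'=\zeta_k$ for these $k$. The
earlier differences $\zeta_k'-\zeta_k$ are bounded, so the quantities $\Th'$ built from $\xi'$
satisfy
$$\Th'_{-Kn-1}\le2\Th_{-Kn-1}+C2^{-Kn}.$$
For large $K$ and small $\ve$, the bound (\ref{path}) for both solutions gives
$\delta_{-K}\le\delta_*$. In every case, therefore, $\delta_0\le2^{-K}\delta_*$. This proves the
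claim.
\medskip

\emph{Step 6. Conclusion.} Let $\Omega_k$ be the translate of $\Omega_0$ by $k$ blocks. These
events are defined by the stationary ergodic process $(\xi,U)$ and have positive probability. Let
$k_*$ be the first $k\ge k_0+2K$ at which $\Omega_k$ occurs. Then $k_*-k_0$ is finite, and its
distribution does not depend on $k_0$. By Steps 4 and 5, (\ref{success}) holds with the origin
moved to $k_*$. So for each fixed $k$, both $\delta_k$ and $\zeta_k'-\zeta_k$ tend to zero in
probability as $k_0\to-\infty$. Hence $(\xi,y_k)$ and $(\xi',y_k')$ have the same distribution.
These pairs determine the solutions for $t\ge kn\tau$, and $k$ is arbitrary.\qed

\section{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{i), ii)} By Propositions \ref{limit} and \ref{unique} there is exactly one distribution
$\mathbf P$ of causal solutions. It is invariant under time shifts, because a shift of a causal
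solution is causal. Extend $u$ to $\R^3\times\R$ by the formula $u=w+v$, $v=-G^+f(u)$. Then
$Y_\infty(t)=W(t)+(v,\dot v)(t)$ is a stationary process in $\cH$ that solves the equation in
(\ref{nlw}). Let $\mu_\infty$ be the distribution of $Y_\infty(0)$. It is invariant, and it is
determined by $c_\om$. (To compare two initial measures, use the larger of the two values of
$r_0$.)

The solution of the Cauchy problem has the same representation $Y(t)=W(t)+(v,\dot v)(t)$. By the
Huygens principle and (\ref{strich}), the map $u(\cdot,t+\cdot)\mapsto(v,\dot v)(t)$ is continuous
from $X_\loc$ to $\cH$. Hence every limit point of $\mu_t$ in Proposition \ref{limit} is
$\mu_\infty$.

\emph{iii)} Let $\rho$ be a bounded probability density with respect to $\mathbf P$ that depends
only on $u|_{t\le\sigma_0}$ and $\xi|_{s<\sigma_0}$. By the interpretation of (\ref{C}) as
independence, the measure $\rho\mathbf P$ satisfies (\ref{C}) for all $\sigma\ge\sigma_0$. Let
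$\rho_t\mathbf P$ be the distribution of the pair shifted by $t$, and let $\rho_\infty$ be a
weak-$*$ limit point of $\rho_t$ in $L^\infty(\mathbf P)$ as $t\to\infty$. Then
$\rho_\infty\mathbf P$ satisfies (\ref{C}) for all $\sigma$. It inherits properties b) and c) from
$\mathbf P$. By Proposition \ref{unique}, $\rho_\infty=1$. Such densities $\rho$ span a dense
subspace of $L^2(\mathbf P)$. So $\mathbf P$ is mixing, and so is its factor $\mu_\infty$.

\emph{iv)} Let $\phi\in C_0^\infty$ be supported in $\{\alpha>0\}$. By (\ref{path}),
$|\langle u(\cdot,0),\phi\rangle|^{p+1}\le C_\phi\Th_0$. If $\mu_\infty$ were Gaussian, then
$\langle u(\cdot,0),\phi\rangle$ would be constant, because $p+1>2$ and $Ee^{c\Th_0}<\infty$. The
constant would be zero, because $\Th_0$ takes arbitrarily small values. By stationarity we would
have $f(u)\equiv0$, and so $w=u=0$ on $\{\alpha>0\}$. This contradicts
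$Ew(x,t)^2=\int c_\om(0)\,d\om>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgibbs}]
The functions $c_\om$ have the properties listed after (\ref{com}); they are nonzero for almost all
$\om$ because $\hat\theta$ is analytic. In Appendix B we verify (\ref{approx}), (\ref{bounds}) and
(\ref{stein}). The rest of the proof of Theorem \ref{main} uses nothing else about $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{current}]
On the unit ball centered at $x_0$, the pair $(v,\dot v)(0)$ depends only on $f(u)$ at the times
$|t+|x_0||\le2$. By stationarity, its energy in this ball has the same distribution as the energy
of $G^+(1_{[-2,2]}f(u))$ in this ball at time $|x_0|$. The latter is at most
$C\|f(u)\|^2_{Z([-2,2])}$, which is integrable by (\ref{path}). It tends to zero as
$|x_0|\to\infty$ for smooth sources, and hence for all sources in $Z$. So the mean local energy of
$v$ tends to zero. The averaged current therefore tends to
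$-E\,\dot w\nabla w=\int\om\,c_\om''(0)\,d\om$. For (\ref{gibbs}) we have
$c_\om''(0)=-T_\pm\|\theta_\om'\|^2/(8\pi^2)$ and $\|\theta'_{-\om}\|=\|\theta'_\om\|$.
\end{proof}

\appendix

\section{Mean-periodic functions}

The following is a form of Leont'ev's uniqueness theorem \cite{Leo}. We include a proof. Let
$c\not\equiv0$ be even and continuous, and let $[-r,r]$ be the convex hull of its support. For
$g\in L^1_\loc(\R)$ put
$$\tilde c(\lambda)=\int c(\sigma)e^{\lambda\sigma}d\sigma,\qquad
H_s(\lambda)=\int c(\sigma)\int_s^{s+\sigma}e^{\lambda(s+\sigma-t)}g(t)\,dt\,d\sigma .$$

\begin{lemma}\label{mp}
Let $c*g=0$ on an open interval $J$.

i) If $\lambda_0$ is a zero of $\tilde c$ of multiplicity $l$, then the vector
$(\partial_\lambda^jH_s(\lambda_0))_{j<l}$ satisfies on $J$ a homogeneous linear differential
equation in $s$, with constant coefficients that depend only on $\lambda_0$ and $l$.

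ii) If these vectors vanish at some $s\in J$ for all zeros of $\tilde c$, then $g=0$ almost
everywhere on $J$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{Hs}
\partial_sH_s(\lambda)=\lambda H_s(\lambda)-\tilde c(\lambda)g(s),\qquad s\in J .
\end{equation}
This implies i). In case ii) the vectors vanish for all $s\in J$, so $h_s=H_s/\tilde c$ is an
entire function. We use three classical facts \cite{Lev}. An entire quotient of functions of
exponential type is of exponential type. The function $\tilde c$ has completely regular growth,
with indicator $r|\cos\vartheta|$. The indicator of a product is the sum of the indicators when one
factor has completely regular growth. Since $|H_s(\lambda)|\le Ce^{r|{\rm Re}\,\lambda|}$, it follows
that $h_s$ has exponential type zero. Its Borel transform $\mathcal Bh_s$ is therefore holomorphic
outside the origin. By (\ref{Hs}), for $s_1<s_2$ in $J$,
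$$\int_{s_1}^{s_2}e^{-\lambda s}g(s)\,ds
=e^{-\lambda s_1}h_{s_1}(\lambda)-e^{-\lambda s_2}h_{s_2}(\lambda).$$
Multiply by $e^{-\lambda z}$, with $z$ large, and integrate over $\lambda>0$:
$$\int_{s_1}^{s_2}\frac{g(s)}{z+s}\,ds=\mathcal Bh_{s_1}(z+s_1)-\mathcal Bh_{s_2}(z+s_2).$$
Thus the Cauchy integral on the left has no jump across $(-s_2,-s_1)$, and $g=0$ almost everywhere
on $(s_1,s_2)$.
\end{proof}

\section{Incoming radiation of the Gibbs fields}

We verify (\ref{approx}), (\ref{bounds}) and (\ref{stein}) for the datum (\ref{gibbs}). Below $o(1)$
refers to $L^2(P)$ as $t\to\infty$. Call a family of functions of $y$ \emph{negligible} if it is a
sum of terms of the following three kinds:
\begin{itemize}
\item $O(t^{-2})$, supported in a shell $||y|-t|\le C$;
\item $O(t^{-1})$, supported in the intersection of this shell with $|y_3|\le r_0$;
\item $O(|y|^{-3})$, supported in $|y|\ge t/2$.
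\end{itemize}
Such functions tend to zero in $L^2$ and in $L^{6/5}\subset\dot H^{-1}$. So their pairings with the
components of $Y_\pm$ and $\tilde Y$ are $o(1)$.

Let $\tilde\xi_t$ be defined by (\ref{xit}) with $\tilde Y$ in place of $Y_0$. Moving the
convolution with $\theta$ onto the test function, we get
$\xi_t(a)=\tilde\xi_t(\check\theta_\om*a)+o(1)$. The expansion of $\Psi_t$ in Section 5 gives
(\ref{approx}) in the same way. Next, $t^{-1}\chi_\pm\partial_sa$ differs from
${\rm div}(t^{-1}\chi_\pm a\,y/|y|)$ by a negligible function. Hence
\begin{equation}\label{L2}
E\,\tilde\xi_t(a)^2\le C\|a\|_{L^2}^2+\epsilon(t)\|a\|_{C^1}^2,\qquad\epsilon(t)\to0,
\end{equation}
for $a$ supported in a fixed compact set. This implies the second bound in (\ref{bounds}). It also
implies the first, since the values of $w$, $\nabla w$ and $\dot w$ are pairings of the free
evolution of $\tilde Y$ with smooth compactly supported functions.

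Now let $a$ be supported in $\{s>s_0,\ \om_3>0\}$, and put
$$\phi_t(y)=\frac1{4\pi|y|}\int_{-\infty}^{|y|-t}a(s,y/|y|)\,ds .$$
The difference $\Delta\phi_t-\partial_sa/(4\pi t)$ is negligible. Therefore
$$\tilde\xi_t(a)=\langle v_+,a/(4\pi t)\rangle-\langle u_+,\Delta\phi_t\rangle+o(1).$$
The covariance of $\langle u_+,\Delta\phi_t\rangle$ with $\langle u_+,\phi\rangle$ equals
$-T_+\int\phi_t\phi\,dy$, and $\phi_t=0$ for $|y|\le t+s_0$. So the two main terms are independent of
$\tilde Y$ in the ball $|y|<t+s_0$. Their variances are $T_+\|a/(4\pi t)\|^2_{L^2(\R^3)}$ and
$T_+\|\nabla\phi_t\|^2_{L^2(\R^3)}$, and each tends to $T_+\|a\|^2_{L^2}/(16\pi^2)$. The hemisphere
$\om_3<0$ is treated in the same way with the independent field $Y_-$. By (\ref{L2}) the conclusions
extend to functions $a$ whose support meets the equator.

Thus (\ref{cov}) holds with the functions $c_\om$ of Theorem \ref{tgibbs}. Moreover, if $a$ is
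supported in $s>\sigma+r_1$, then $\xi_t(a)$ differs by $o(1)$ from a linear functional of $Y_\pm$
that is independent of $Y_0$ in the ball $|y|\le t+\sigma+1$. Gaussian integration by parts now gives
(\ref{stein}).\qed

\begin{thebibliography}{99}\small

\bibitem{AN} A.~Aggarwal, M.~Nicoletti, Hydrodynamic limit of the Toda lattice,
arXiv:2611.23805 (2026).

\bibitem{Bog} V.I.~Bogachev, {\it Gaussian Measures}, AMS, Providence, 1998.

\bibitem{Bol} E.~Bolthausen, On the central limit theorem for stationary mixing random fields,
{\it Ann. Probab.} {\bf 10} (1982), 1047--1050.

\bibitem{CPR} F.~Colombini, V.~Petkov, J.~Rauch, Exponential growth for the wave equation with
compact time-periodic positive potential, {\it Comm. Pure Appl. Math.} {\bf 62} (2009), 565--582.

\bibitem{DK} T.V.~Dudnikova, A.I.~Komech, On a two-temperature problem for the Klein--Gordon
equation, {\it Theory Probab. Appl.} {\bf 50} (2006), 582--611.

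\bibitem{DKM} T.V.~Dudnikova, A.I.~Komech, N.J.~Mauser, On two-temperature problem for harmonic
crystals, {\it J. Stat. Phys.} {\bf 114} (2004), 1035--1083.

\bibitem{DKRS} T.V.~Dudnikova, A.I.~Komech, N.E.~Ratanov, Yu.M.~Suhov, On convergence to
equilibrium distribution, II. The wave equation in odd dimensions, with mixing,
{\it J. Stat. Phys.} {\bf 108} (2002), 1219--1253.

\bibitem{DKS} T.V.~Dudnikova, A.I.~Komech, H.~Spohn, On a two-temperature problem for wave
equation, {\it Markov Process. Related Fields} {\bf 8} (2002), 43--80.

\bibitem{EPR} J.-P.~Eckmann, C.-A.~Pillet, L.~Rey-Bellet, Non-equilibrium statistical mechanics of
anharmonic chains coupled to two heat baths at different temperatures, {\it Comm. Math. Phys.}
{\bf 201} (1999), 657--697.

\bibitem{HM} M.~Hairer, J.C.~Mattingly, Ergodicity of the 2D Navier--Stokes equations with
degenerate stochastic forcing, {\it Ann. of Math.} {\bf 164} (2006), 993--1032.

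\bibitem{JP} V.~Jak\v si\'c, C.-A.~Pillet, Ergodic properties of classical dissipative systems I,
{\it Acta Math.} {\bf 181} (1998), 245--282.

\bibitem{KNS} S.~Kuksin, V.~Nersesyan, A.~Shirikyan, Exponential mixing for a class of dissipative
PDEs with bounded degenerate noise, {\it Geom. Funct. Anal.} {\bf 30} (2020), 126--187.

\bibitem{KS} S.~Kuksin, A.~Shirikyan, Mixing for dynamical systems driven by stationary noises,
{\it Geom. Funct. Anal.} (2025).

\bibitem{Leo} A.F.~Leont'ev, {\it Exponential Series}, Nauka, Moscow, 1976 (in Russian).

\bibitem{Lev} B.Ya.~Levin, {\it Distribution of Zeros of Entire Functions}, AMS, Providence, 1980.

\bibitem{LW} Z.~Liu, D.~Wei, S.~Xiang, Z.~Zhang, J.-C.~Zhao, Exponential mixing for random nonlinear
wave equations: weak dissipation and localized control, preprint (2024).

\bibitem{Mor} C.S.~Morawetz, Exponential decay of solutions of the wave equation,
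{\it Comm. Pure Appl. Math.} {\bf 19} (1966), 439--444.

\bibitem{RT} L.~Rey-Bellet, L.E.~Thomas, Low regularity solutions to a gently stochastic nonlinear
wave equation in nonequilibrium statistical mechanics, {\it Stochastic Process. Appl.} {\bf 115}
(2005), 1041--1059.

\bibitem{Rus} D.L.~Russell, A unified boundary controllability theory for hyperbolic and parabolic
partial differential equations, {\it Stud. Appl. Math.} {\bf 52} (1973), 189--211.

\bibitem{Sog} C.D.~Sogge, {\it Lectures on Non-Linear Wave Equations}, 2nd ed., International
Press, Boston, 2008.

\bibitem{Str} W.A.~Strauss, Decay and asymptotics for $\Box u=F(u)$, {\it J. Funct. Anal.} {\bf 2}
(1968), 409--457.

\end{thebibliography}
\end{document}
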